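# Propagation of chaos for weighted particle dynamics from the chain rule and Pinsker's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Porat, Carrillo and Holzinger proved propagation of chaos for particles with time-evolving weights and bounded, possibly discontinuous kernels. Their proof rests on the large deviation estimate of Jabin and Wang. We give a short, self-contained proof that uses no large deviation estimate. We condition each pair of particles on the particles that precede both, apply Pinsker's inequality to that pair, and add up the errors with the chain rule for entropy. The limit equation is handled by one formula along characteristics. With a general exponential rate, the resulting bound needs no smallness assumption and holds for as long as the strong solution exists.

## 1. Introduction

### 1.1 Setting

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $\Omega=\mathbb T^d\times(0,\infty)$, with points $z=(x,m)$ and $z'=(x',m')$. Given an interaction kernel $\mathbf a$ and an influence kernel $S$, put
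$$K(z,z')=\big(m'\mathbf a(x-x'),\,S(z,z')\big),\qquad D(z,z')=\partial_mS(z,z').$$
The Kolmogorov equation and the limit equation of [1] are
$$\partial_tF+\operatorname{div}(BF)=0\ \text{ on }\Omega^N,\qquad B_i=\frac1N\sum_{j=1}^NK(z_i,z_j),\tag{1}$$
$$\partial_t\psi+\operatorname{div}(b[\psi]\,\psi)=0\ \text{ on }\Omega,\qquad b[f](z)=\int K(z,z')f(z')\,dz'.\tag{2}$$
Write $\mu[f](x)=\int_0^\infty mf(x,m)\,dm$, so that the $x$-component of $b[f]$ is $\mathbf a*\mu[f]$. We make two assumptions.

**(A1)** $|\mathbf a|\le A$ and $\operatorname{div}\mathbf a=0$. The kernel $S$ is $W^{2,\infty}$ in $m$, vanishes at $m=0$, and satisfies $|\partial_m^\alpha S|\le S_\alpha$ for $\alpha=0,1,2$, with $S_\alpha>0$. For $f\in W^{1,1}(\Omega)$ and $\alpha=0,1$,
$$\Big\|\nabla_x\int\partial_m^\alpha S(\cdot,z')f(z')\,dz'\Big\|_\infty\le S_\alpha\|\nabla_xf\|_1.$$

**(A2)** The initial datum $\psi_0$ of (2) is a probability density, $0<\psi_0\le Ce^{-m}$, and $\log\psi_0$ is $L$-Lipschitz, where $C,L\ge1$.

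Hypotheses H1 and H2 of [1] imply these, with $C=\mathcal C$ and $L=\sqrt2\,\mathcal C^2$.

The terms with $i=j$ require pointwise values of the kernels. We therefore fix Borel representatives such that $|\mathbf a|\le A$, $|S|\le\min(S_0,S_1m)$ and $|D|\le S_1$ everywhere. Any such choice is allowed (see also §5.2).

We use the notions of solution from [1]. A *strong solution* of (2) is a curve of probability densities
$$\psi\in C([0,T];L^1\cap L^\infty)\cap L^\infty(0,T;W^{1,1}\cap W^{1,\infty}),\qquad \mu[\psi]\in L^\infty(0,T;W^{1,1}),$$
that starts from $\psi_0$ and satisfies (2) almost everywhere.

An *entropy solution* of (1) is a curve $(F_t)_{0\le t\le T}$ of probability densities with three properties:

- $F_t\le E_N\,e^{-\sum_i m_i/2}$ for some constant $E_N$.
- $\int\varphi F_t=\int\varphi F_0+\int_0^t\!\int(B\cdot\nabla\varphi)F_s\,ds$ for all $t$ and all $\varphi\in C_c^\infty(\Omega^N)$.
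- For almost every $t$,
$$\int F_t\log F_t\le\int F_0\log F_0-\int_0^t\!\!\int\frac1N\sum_{i,j}D(z_i,z_j)\,F_s\,ds.\tag{3}$$

### 1.2 The theorem

Let $H(p|q)=\int p\log(p/q)$, and put
$$\mathcal H_N(t)=\frac1NH(F_t|\psi_t^{\otimes N}),\qquad \sigma=A+S_0+S_1,\qquad T_0=\frac1{36\,CL\,(\sigma+S_2)}.$$
For a strong solution on $[0,T]$ define
$$W_t(z')=A\|\nabla_x\log\psi_t\|_\infty\Big(m'+\int m\psi_t\Big)+2S_0\|\partial_m\log\psi_t\|_\infty+2S_1,$$
$$\gamma=\sup_{t\le T}\ \sup_{n=1,2,\dots}\frac1n\|W_t\|_{L^n(\psi_t)}.$$

**Theorem 1.** *Assume (A1) and (A2).*

*(a) On any interval $[0,T]$, equation (2) has at most one strong solution. Such a solution is positive and has $\gamma<\infty$. If $T\le T_0$, it exists and $\gamma\le8CL\sigma$.*

*(b) Let $\psi$ be a strong solution of (2) and $F$ an entropy solution of (1), on any interval $[0,T]$. Then for all $t\in[0,T]$,*
$$\mathcal H_N(t)+\frac1N\le\Big(\mathcal H_N(0)+\frac1N\Big)e^{66\gamma t}.$$

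*(c) Let $F^J_t$ be the marginal on the particles in $J\subset\{1,\dots,N\}$. For $1\le k\le N$,*
$$\binom Nk^{-1}\sum_{|J|=k}\|F_t^J-\psi_t^{\otimes k}\|_1^2\le2k\,\mathcal H_N(t).$$
*In particular, if the laws are symmetric and $\mathcal H_N(0)\to0$, the $k$-th marginal converges to $\psi_t^{\otimes k}$ in $L^1$, uniformly on $[0,T]$.*

**This contains the main theorem of [1]** (Theorem 1.7 there). If $\gamma\le1/66$, then (b) and $e^t-1\le Te^t$ give
$$\mathcal H_N(t)\le\Big(\mathcal H_N(0)+\frac TN\Big)e^t.$$
This is the estimate of [1], with $\delta=e$. By (a), it holds whenever $\sigma\le1/(528\,CL)$ and $T\le T_0$.

The explicit smallness regime of [1] is covered too. The conditions there are imposed to make the constants $\gamma_1,\gamma_2$ of [1, Lemma 3.10] at most $\Lambda/2$. Here $\Lambda=(1600^2+36e^4)^{-1/2}$ is the Jabin–Wang threshold (see [8] and [15, §4.2]). The triangle inequality gives $\gamma\le\sup_t(\gamma_1+\gamma_2)$, so $\gamma<1/1600$ in that regime.

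**Symmetry.** The convergence of marginals in [1] tacitly assumes symmetric laws, and it is false otherwise. For example, take $\mathbf a=0$, $S=0$, $\psi_0=e^{-m}$ and $F_t=2e^{-2m_1}\prod_{i\ge2}e^{-m_i}$. Then $\mathcal H_N=O(1/N)$, but the first marginal is always $2e^{-2m}$. The two displayed inequalities of Theorem 1 need no symmetry.

### 1.3 Earlier proofs and what is new

Pouradier Duteil [13] proved the mean-field limit with evolving weights for Lipschitz kernels. For the rough kernels considered here the result is due to [1], which follows the relative entropy method of Jabin and Wang [7, 8]. The hard step of that method is the estimate [8, Theorem 4]
$$\sup_N\int\exp\Big(\frac1N\sum_{i,j}\phi(z_i,z_j)\Big)\rho^{\otimes N}<\infty\tag{4}$$
for small kernels $\phi$ that have mean zero in each variable. Several proofs are known.

- Jabin and Wang expand the exponential and count the nonvanishing multi-indices. The paper [1] cites this result and checks the multi-index cancellations for two kernels.
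- Lim, Lu and Nolen [11] give a much shorter proof for bounded $\phi$. They bound every moment of the double sum using a sharp Marcinkiewicz–Zygmund inequality for martingales. The kernel needed here is unbounded in the weight.
- Cheng [3, §4.1] reports a shorter proof by Guo, Liang and Wang that uses generating functions. I know it only through that description.
- Bounds of this type also follow from decoupling and the inequalities of Giné, Latała and Zinn for $U$-statistics [6]; see [4].

**What is new** is a proof that does not pass through (4). Proposition 2 below estimates each expectation $\mathbb E\,\phi(Z_i,Z_j)$ separately, under the actual law of the particles. No power or exponential of the double sum is formed, so there is no counting, martingale inequality or decoupling. The inputs are Pinsker's inequality, Young's inequality and the chain rule. Estimate (4) then follows as a corollary (§5.1).

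The PDE part is also shorter. The classical formula along characteristics replaces the a priori estimates and the compactness argument in [1, §2.2]. The hypothesis $\partial_mS\in W^{1,1}$ of [1] is not needed.

Conditioning to reduce mutual information is a known idea. It underlies the pinning lemma of Montanari [12] and the correlation rounding of Raghavendra and Tan [14]. It has been applied to mean-field free energies [9] and to finite de Finetti theorems [5]. Conditional entropies are also central in Lacker's hierarchy [10], and our treatment of the weight is in the spirit of the weighted Pinsker inequalities of [2]. To my knowledge, the conditioning argument has not previously been used to replace (4).

## 2. Pair sums are controlled by entropy

In this section $\Omega$ may be any $\sigma$-finite measure space. For probability densities $p,q$, let $\tau(p,q)=\frac12\|p-q\|_1\le1$. We use Pinsker's inequality
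$$2\,\tau(p,q)^2\le H(p|q)\tag{P}$$
and the inequality
$$\int gq\le H(q|\rho)+\int(e^g-1)\rho.\tag{Y}$$
The latter is Young's inequality $uv\le u\log u-u+e^v$ with $u=q/\rho$ and $v=g$, integrated against $\rho$.

Call $\phi$ *centered* for a probability density $\rho$ if
$$\int\phi(z,z')\rho(z)\,dz=0\ \text{ for a.e. }z',\qquad\int\phi(z,z')\rho(z')\,dz'=0\ \text{ for a.e. }z.$$

**Proposition 2.** *Let $\phi$ be centered for $\rho$, and let $\gamma>0$. Suppose that $|\phi(z,z')|\le W(z')$ everywhere and that $\|W\|_{L^n(\rho)}\le\gamma n$ for all integers $n\ge1$. If $(Z_1,\dots,Z_N)$ has density $F$ and $H=H(F|\rho^{\otimes N})<\infty$, then*
$$\frac1N\sum_{i,j=1}^N\big|\mathbb E\,\phi(Z_i,Z_j)\big|\le66\,\gamma\,(H+1).$$

*Proof.* Put $w=W/(3e\gamma)$ and divide $\phi$ by $6e\gamma$. Since $n^n\le e^nn!$, we then have
$$|\phi(z,z')|\le\tfrac12w(z'),\qquad\int we^w\rho=\sum_{n\ge1}\frac{\int w^n\rho}{(n-1)!}\le\sum_{n\ge1}\frac n{3^n}\le1.$$
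As $24e<66$, it suffices to prove the bound $4(H+1)$ under this normalization.

**Step 1: two variables.** Let $r$ be a probability density on $\Omega^2$ whose marginals $p,q$ have finite entropy relative to $\rho$. Let $I=H(r|p\otimes q)$. By (Y),
$$\int wq\le H(q|\rho)+1,\tag{5}$$
so $\phi$ is integrable against both $r$ and $p\otimes q$. We claim that
$$\Big|\iint\phi\,r\Big|\le\frac N2I+\frac12H(p|\rho)+2H(q|\rho)+\frac1N.\tag{6}$$

First consider the product $p\otimes q$. Put $\tau=\tau(p,\rho)$ and $g(z')=\int\phi(z,z')p(z)\,dz$. Centering in $z$ lets us replace $p$ by $p-\rho$, so $|g|\le\tau w$. Centering in $z'$ gives $\int g\rho=0$. The exponential series gives $e^g-1-g\le\tau^2we^w$. Hence (Y) and (P) yield
$$\iint\phi\;p\otimes q=\int gq\le H(q|\rho)+\tau^2\le H(q|\rho)+\tfrac12H(p|\rho).$$

For the remainder, let $r(\cdot|z')$ be the conditional density of the first variable, and put $\theta(z')=\tau\big(r(\cdot|z'),p\big)$. By (P), $\int\theta^2q\le I/2$. With $\eta=\min(1,w/N)$ we have
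$$\theta w\le N\theta^2+\eta w,\qquad e^{\eta w}-1\le\eta(e^w-1)\le\frac{we^w}N.$$
The first inequality follows from the arithmetic–geometric mean inequality if $w\le N$, and from $\theta\le1$ otherwise. The second uses convexity. Applying (Y) to $\eta w$ gives
$$\iint\phi\,(r-p\otimes q)\le\int\theta w\,q\le\frac N2I+H(q|\rho)+\frac1N.$$
Adding the two bounds, and doing the same for $-\phi$, proves (6).

**Step 2: the chain rule.** For $0\le j<i$, let $p_i^j$ be the conditional density of $Z_i$ given $Z_1,\dots,Z_j$. Set
$$h_i^j=\mathbb E\,H(p_i^j|\rho)=\mathbb E\log\frac{p_i^j(Z_i)}{\rho(Z_i)}\ge0,\qquad h_i=h_i^{i-1}.$$
Since $F(Z_1,\dots,Z_N)=\prod_ip_i^{i-1}(Z_i)$, we have $\sum_ih_i=H$.

For $1\le j<i$, let $r_{ij}$ be the conditional density of $(Z_i,Z_j)$ given $Z_1,\dots,Z_{j-1}$. Its marginals are $p_i^{j-1}$ and $p_j^{j-1}$, and $r_{ij}(Z_i,Z_j)=p_i^j(Z_i)\,p_j^{j-1}(Z_j)$. Therefore
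$$0\le I_{ij}:=\mathbb E\,H\big(r_{ij}\,\big|\,p_i^{j-1}\otimes p_j^{j-1}\big)=\mathbb E\log\frac{p_i^j(Z_i)}{p_i^{j-1}(Z_i)},\qquad h_i^j=h_i^{j-1}+I_{ij}.$$
All these logarithms have integrable negative parts, so their expectations may be added. Telescoping gives
$$h_i^j\le h_i,\qquad\sum_{j<i}I_{ij}\le h_i.\tag{7}$$

**Step 3: summation.** Put $I_{ji}=I_{ij}$. For $i\ne j$, apply (6) to the law of $(Z_i,Z_j)$ conditioned on the variables of index less than $\min(i,j)$. Taking expectations and using (7),
$$|\mathbb E\,\phi(Z_i,Z_j)|\le\frac N2I_{ij}+\frac12h_i+2h_j+\frac1N.$$
For $i=j$, (5) and (7) give $|\mathbb E\,\phi(Z_i,Z_i)|\le\frac12(h_i+1)$. Since $\sum_{i\ne j}I_{ij}\le2H$, we conclude that
$$\frac1N\sum_{i,j}|\mathbb E\,\phi(Z_i,Z_j)|\le H+\frac52H+1+\frac12(H+1)\le4(H+1).\qquad\blacksquare$$

## 3. The limit equation: proof of Theorem 1(a)

**Characteristics.** Let $(f_t)_{t\le T}$ be a curve of probability densities in $W^{1,1}(\Omega)$ such that
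$$\beta:=(\sigma+S_2)\operatorname*{ess\,sup}_{t\le T}\big(1+\|\mu[f_t]\|_1+\|\nabla\mu[f_t]\|_1+\|\nabla_xf_t\|_1\big)<\infty.$$
Put $b_t=b[f_t]$. By (A1), both $b_t$ and $\operatorname{div}b_t=\int D(\cdot,z')f_t(z')\,dz'$ are bounded by $\beta$ and are $\beta$-Lipschitz. The $m$-component of $b_t$ is at most $S_1m$ in absolute value, so trajectories stay in $\Omega$ in both time directions.

Let $X_{s,t}(z)$ be the position at time $s$ of the trajectory that is at $z$ at time $t$. This map is $e^{\beta T}$-Lipschitz and moves points by at most $\beta T$. The linear equation $\partial_tg+\operatorname{div}(bg)=0$ with $g_0=\psi_0$ has a unique solution $g=\Gamma f$. It is the image of $\psi_0$ under the flow, so it is a probability density, and
$$\log g_t(z)=\log\psi_0\big(X_{0,t}(z)\big)-\int_0^t(\operatorname{div}b_s)\big(X_{s,t}(z)\big)\,ds.$$
From this formula we read off
$$0<g_t\le Ce^{2\beta T}e^{-m},\qquad|\nabla\log g_t|\le e^{\beta T}(L+\beta T).\tag{8}$$
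Consequently $\partial_t\log g=-b\cdot\nabla\log g-\operatorname{div}b$ is bounded as well.

A strong solution has $\beta<\infty$ by definition, and it satisfies $\psi=\Gamma\psi$. Thus *$\log\psi$ is Lipschitz on $[0,T]\times\Omega$ and $\psi\le ce^{-m}$*. Since $\int m^n\psi_t\le c\,n!$, it follows that $\gamma<\infty$.

**Uniqueness.** Write $\|u\|_*=\int(1+m)|u|$. Take two curves $f,\tilde f$ as above, with fields $b,\tilde b$ and solutions $g,\tilde g$. The difference $u=g-\tilde g$ starts from $0$ and solves
$$\partial_tu+\operatorname{div}(\tilde bu)=-g\,\big(\operatorname{div}(b-\tilde b)+(b-\tilde b)\cdot\nabla\log g\big).$$
We have $|b_t-\tilde b_t|+|\operatorname{div}(b_t-\tilde b_t)|\le\sigma\|f_t-\tilde f_t\|_*$. By (8), the right side is therefore bounded by $ce^{-m}\|f_t-\tilde f_t\|_*$. Transport by $\tilde b$ increases $\|\cdot\|_*$ by a factor of at most $1+S_0T$. Duhamel's formula gives
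$$\|(\Gamma f)_t-(\Gamma\tilde f)_t\|_*\le c\int_0^t\|f_s-\tilde f_s\|_*\,ds,\tag{9}$$
where $c$ depends only on the data, $T$ and $\beta$. Uniqueness follows from Grönwall's lemma.

**Existence and the bound on $\gamma$.** Let $T\le T_0$. Let $\mathcal X$ be the set of $\|\cdot\|_*$-continuous curves of probability densities on $[0,T]$ such that
$$f_t(z)\le2Ce^{-m},\qquad f_t(z)\le e^{2L|z-z'|}f_t(z').$$
This set is nonempty and complete for $\sup_t\|\cdot\|_*$. The second condition says that $|\nabla\log f_t|\le2L$. On $\mathcal X$ we have
$$\beta\le(\sigma+S_2)(1+2C+4CL+2L)\le9CL(\sigma+S_2),$$
so $\beta T\le1/4$. By (8) and the bound on $\partial_t\log g$, the map $\Gamma$ sends $\mathcal X$ into itself. By (9), some iterate of $\Gamma$ is a contraction.

The fixed point $\psi$ satisfies $\psi+|\nabla\psi|+|\partial_t\psi|\le ce^{-m}$, so it is a strong solution. Finally, $\|m\|_{L^n(\psi_t)}\le(2C\,n!)^{1/n}\le2Cn$, which gives
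$$\gamma\le8CLA+4LS_0+2S_1\le8CL\sigma.\qquad\blacksquare$$

## 4. Propagation of chaos: proof of Theorem 1(b) and (c)

**The kernel.** Choose a Borel representative of $\nabla\log\psi$ that obeys its $L^\infty$ bounds everywhere. Define
$$\kappa_t(z,z')=K(z,z')\cdot\nabla\log\psi_t(z)+D(z,z'),\qquad\phi_t(z,z')=\kappa_t(z,z')-\int\kappa_t(z,y)\psi_t(y)\,dy.$$
Then $|\phi_t(z,z')|\le W_t(z')$, and (2) reads
$$\partial_t\log\psi_t(z)=-\int\kappa_t(z,y)\psi_t(y)\,dy.\tag{10}$$

By construction, $\phi_t$ has $\psi_t$-mean zero in $z'$. It also has mean zero in $z$. Indeed, since $\operatorname{div}\mathbf a=0$, for almost every $z'$ we have
$$\int\kappa_t(z,z')\psi_t(z)\,dz=\int\operatorname{div}_z\big(\psi_t(z)K(z,z')\big)\,dz=0.$$
There is no boundary term, because $S$ vanishes at $m=0$ and $\psi_t$ decays exponentially. Thus $\phi_t$ is centered for $\psi_t$.

**The entropy balance.** For every Lipschitz function $\varphi$ on $[0,T]\times\Omega^N$,
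$$\int\varphi_tF_t=\int\varphi_0F_0+\int_0^t\!\!\int(\partial_s\varphi+B\cdot\nabla\varphi)F_s\,ds.\tag{11}$$
If $\varphi$ has compact support in space, this follows from the weak formulation by mollification, since $F$ is a density.

In general, multiply $\varphi$ by $\prod_i\chi_n(m_i)$. Here $\chi_n\in C_c^\infty(0,\infty)$ takes values in $[0,1]$, equals $1$ on $[1/n,n]$, and satisfies $|\chi_n'(m)|\le1/m$. Because $|S|\le S_1m$, the extra term is bounded by $NS_1|\varphi|F_s$, and it tends to zero pointwise. Both $\varphi$ and $B$ grow at most linearly while $F$ decays exponentially, so dominated convergence gives (11).

By §3 we may take $\varphi=\sum_i\log\psi_s(z_i)$. Write $H(t)=N\mathcal H_N(t)$, which is bounded on $[0,T]$ by the decay of $F$. Subtract (11) from (3) and use (10). For almost every $t$,
$$H(t)\le H(0)-\int_0^t\frac1N\sum_{i,j}\int\phi_s(z_i,z_j)F_s\,ds.$$
Proposition 2, with $\rho=\psi_s$, now gives
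$$H(t)\le H(0)+66\gamma\int_0^t\big(H(s)+1\big)\,ds.\tag{12}$$
The curves $F_t$ and $\psi_t^{\otimes N}$ are weakly continuous, and relative entropy is jointly lower semicontinuous. So (12) holds for every $t$, and Grönwall's lemma proves (b).

**Marginals.** Use the notation of Step 2 in §2, with $F=F_t$ and $\rho=\psi_t$. In the chain rule for $H(F^J|\rho^{\otimes k})$, the term of index $i\in J$ conditions on only some of $Z_1,\dots,Z_{i-1}$. By convexity of $H(\cdot|\rho)$, that term is at most $h_i$. Hence (P) gives
$$\|F^J-\rho^{\otimes k}\|_1^2\le2\sum_{i\in J}h_i.$$
Each index belongs to a fraction $k/N$ of the sets $J$, so averaging over $J$ proves (c). $\blacksquare$

## 5. Complements

Nothing in this section is used in the proof of Theorem 1.

### 5.1 The Jabin–Wang estimate as a corollary

Let $\phi$ be as in Proposition 2 with $\gamma\le1/66$, and put $U=\frac1N\sum_{i,j}\phi(z_i,z_j)$. Apply the proposition to the probability density $F=\mathcal Z_R^{-1}e^{\min(U,R)}\rho^{\otimes N}$. This gives $\log\mathcal Z_R\le\mathbb EU-H\le1$. Letting $R\to\infty$, we obtain (4) in the form $\int e^U\rho^{\otimes N}\le e$.

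For a centered kernel with $|\phi|\le1$, Step 1 shrinks to one line:
$$\Big|\iint\phi\,r\Big|\le\|r-p\otimes q\|_1+\|p-\rho\|_1\|q-\rho\|_1\le\sqrt{2I}+H(p|\rho)+H(q|\rho).$$
Step 2 and the Cauchy–Schwarz inequality then give
$$\frac1N\sum_{i<j}|\mathbb E\,\phi(Z_i,Z_j)|\le\sqrt H+H.$$
Taking $F$ to be the corresponding Gibbs density, we get for $0\le\lambda<1$
$$\log\int\exp\Big(\frac\lambda N\sum_{i<j}\phi(z_i,z_j)\Big)\rho^{\otimes N}\le\sup_{H\ge0}\big(\lambda\sqrt H-(1-\lambda)H\big)=\frac{\lambda^2}{4(1-\lambda)}.$$

The range $\lambda<1$ is optimal. Take $\phi(z,z')=\xi(z)\xi(z')$, where $\xi=\pm1$ has mean zero. At $\lambda=1$ the exponent converges in law to $(G^2-1)/2$, with $G$ standard normal. By Fatou's lemma the integrals tend to infinity.

### 5.2 The diagonal terms

One may prefer to read the term $D(z,z)$ in (3) as the total derivative $\partial_m[S(z,z)]$. Hypothesis H1 of [1] does not control this quantity. Suppose it is bounded by a constant $S_1'$, of any size. Then (3) holds with $D(z,z)$ replaced by $0$ and with $S_1't$ added on the right. The same term is added to (12), and the estimate of [1] holds with $\delta=e^{1+S_1'}$.

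### 5.3 Existence of entropy solutions

Theorem 1 applies to every entropy solution. For completeness we construct one from any probability density $F_0\le E_Ne^{-\sum_i m_i/2}$. Assume that the diagonal values are consistent, meaning $D(z,z)=\partial_m[S(z,z)]$. This holds, for example, if self-interaction is omitted. Then $\operatorname{div}B=\frac1N\sum_{i,j}D(z_i,z_j)$.

Extend $B$ and $F_0$ by zero to $(\mathbb T^d\times\mathbb R)^N$. This creates no boundary divergence, because the $m_i$-component of $B$ vanishes at $m_i=0$. Let $B^\varepsilon$ be a radial mollification at scale $\varepsilon\le1$, and transport $F_0$ by its flow to obtain $F^\varepsilon$.

The divergence and the $m$-components of $B^\varepsilon$ are bounded uniformly in $\varepsilon$, and $B^\varepsilon=0$ wherever some $m_i\le-\varepsilon$. Liouville's formula therefore gives
$$F_t^\varepsilon\le c_N\,e^{-\sum_i m_i/2}\,\mathbf 1_{\{\min_im_i\ge-\varepsilon\}},\qquad\int F_t^\varepsilon\log F_t^\varepsilon=\int F_0\log F_0-\int_0^t\!\!\int F_s^\varepsilon\operatorname{div}B^\varepsilon\,ds.$$

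The equation makes $t\mapsto\int\varphi F_t^\varepsilon$ equicontinuous for each test function $\varphi$. Along a subsequence, $F_t^\varepsilon$ thus converges weakly in $L^1$ to some $F_t$, for every $t$. Both $B^\varepsilon$ and $\operatorname{div}B^\varepsilon$ converge almost everywhere. With the exponential bound, this lets us pass to the limit in the weak formulation and in the last integral. Lower semicontinuity of entropy gives (3). If $F_0$ is symmetric, so is every $F_t$.
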